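\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rMod}{\textrm{\textup{Mod-}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cogen}{Cogen}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cotilting modules and locally noetherian hearts]{$\Sigma$-pure injective cotilting modules and locally noetherian hearts: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colpi, Mantese and Tonolo showed that the faithful torsion pairs whose heart is a locally noetherian Grothendieck category are those cogenerated by a $\Sigma$-pure injective 1-cotilting module. We give a short proof, which assumes neither that cotilting hearts are Grothendieck categories nor that cotilting modules are pure injective. It rests on one lemma about gluing morphisms. Applied to the cotilting module $C$, the lemma gives the exactness of direct limits; applied to $C^{(\N)}$, it gives the ascending chain condition.
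\end{abstract}

\maketitle

\section*{Introduction}

A torsion pair $(\X,\Y)$ in a category of modules determines a second abelian category, its heart $\Ht(\X,\Y)$. When the pair comes from a cotilting module, properties of that module are reflected in the heart. Colpi, Mantese and Tonolo \cite[Theorem~3.3]{CMT} proved that the heart of a faithful torsion pair is a locally noetherian Grothendieck category exactly when the pair is cogenerated by a $\Sigma$-pure injective 1-cotilting module. The purpose of this paper is to prove their theorem directly, over an arbitrary ring.

The original proof starts from the theorem of \cite{CG} and \cite{CGM} that a faithful torsion pair is cotilting if and only if its heart is a Grothendieck category. It reaches $\Sigma$-pure injectivity through the Reiten-Ringel condition, a comparison of cotorsion pairs, and Bazzoni's theorem \cite{B} that 1-cotilting modules are pure injective. Laking \cite[Proposition~5.6]{L} later gave a brief argument in the wider setting of cosilting objects. It takes two results as input: that the heart is a Grothendieck category, and a criterion for local noetherianity in terms of $\Sigma$-injective cogenerators. The first of these has been proved by localizing a functor category \cite{S,AMV} and by analyzing direct limits in the heart \cite{PaS}; see also \cite{CS}. Our proof uses none of these results. Beyond the basic properties of hearts and of cotilting modules, it needs three textbook facts on abelian categories, stated below.

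In the first section we study the injective objects of the heart. The main point is that compatible morphisms into a pure injective one can be glued along any directed family of subobjects (see Lemma~\ref{lemma:glue}). The gluing is done by a limit operator. The idea that such operators account for the exactness of direct limits is due to Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[\S\S2--3]{PoS}, whose work is the closest to ours in method. They pass to modules over a monad, reduce to well-ordered systems, and build the operators from infinite sums by transfinite recursion. Here the operator is obtained for any directed set by extending one homomorphism from a pure submodule.

In the second section we prove the theorem (see Theorem~\ref{thm:heart}). The exactness of direct limits and the chain condition both come from the gluing lemma, in a few lines each.

Finally, in the third section, we check that the results of \cite{CMT} on coherence, finite type and the Reiten-Ringel condition for 1-cotilting modules can still be recovered (see Corollary~\ref{cor:finite}). This section is not needed for the theorem.

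\section*{Notation and terminology}

Let $R$ be a ring, $\rMod R$ the category of right $R$-modules and $\D$ its derived category. We fix a torsion pair $(\X,\Y)$ in $\rMod R$, with torsion radical $t$, and assume that it is \emph{faithful}, that is, $R\in\Y$.

For a module $C$, let $\Cogen C$ be the class of modules which embed in a power of $C$, and let ${}^\perp C=\{N\mid \Ext^1_R(N,C)=0\}$. The module $C$ is \emph{1-cotilting} if $\Cogen C={}^\perp C$. This is equivalent to the definition by three axioms used in \cite{CMT}; see \cite[Proposition~2.3]{ATT} or \cite[Theorem~2.11]{CS}. Such a module \emph{cogenerates} $(\X,\Y)$ if $\Y=\Cogen C$.

A module $E$ is \emph{pure injective} if homomorphisms into $E$ extend along pure monomorphisms, and \emph{$\Sigma$-pure injective} if $E^{(I)}$ is pure injective for every set $I$. A directed union of direct summands of a module is a pure submodule. Every pure monomorphism is a direct limit of split monomorphisms: write its cokernel as a direct limit of finitely presented modules and pull back.

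We shift the heart by one degree, and work in the equivalent category
\[
\Ht=\Ht(\X,\Y)[-1]=\{M\in\D\mid H^0M\in\Y,\ H^1M\in\X,\ H^iM=0\text{ for }i\neq0,1\}.
\]
By \cite[Proposition~I.2.1]{HRS} and \cite[\S1.3]{BBD}, $\Ht$ is abelian, its short exact sequences are given by the triangles of $\D$ with vertices in $\Ht$, and $\Ext^1_\Ht(M,M')=\Hom_\D(M,M'[1])$. This has the following immediate consequences.
\begin{enumerate}
\item[(H1)] $\Y$ is the full subcategory of $\Ht$ on which $H^1$ vanishes, and $\Ext^1_\Ht$ agrees with $\Ext^1_R$ on $\Y$. For $Y\in\Y$ and $M\in\Ht$ we have $\Hom_\Ht(Y,M)=\Hom_R(Y,H^0M)$ and $\Ext^1_\Ht(R,M)=H^1M$.
\item[(H2)] $\Y$ is closed under quotients in $\Ht$, because $H^1$ is right exact on $\Ht$. A sequence $0\to Y'\to Y\to Y''\to0$ in $\Y$ is exact in $\Ht$ if and only if it is exact in $\rMod R$.
\item[(H3)] $\Ht$ is closed under coproducts in $\D$, so it is cocomplete. Direct sums and products of modules in $\Y$ are coproducts and products in $\D$, hence in $\Ht$.
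\end{enumerate}

An injective object $C$ of an abelian category is a \emph{cogenerator} if $\Hom(M,C)\neq0$ for all $M\neq0$. In that case, for subobjects $A$ and $B$ of $M$,
\begin{equation}\label{eq:sep}
B\leq A\iff\text{every morphism $M\to C$ vanishing on $A$ vanishes on $B$.}
\end{equation}
In particular the subobjects of $M$ form a set. If the powers of $C$ exist, $M$ embeds in one of them.

A \emph{Grothendieck category} is a cocomplete abelian category with exact direct limits and a set of generators. It is \emph{locally noetherian} if the generators can be chosen noetherian. We use the following facts.
\begin{enumerate}
\item[(G1)] Direct limits in a cocomplete abelian category are exact if and only if $B\cap\sum A_i=\sum(B\cap A_i)$ for every subobject $B$ and every directed family of subobjects $(A_i)$ of any object \cite[Proposition~V.1.1]{St}.
\item[(G2)] A Grothendieck category has an injective cogenerator \cite[\S X.4]{St}.
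\item[(G3)] In a locally noetherian Grothendieck category, coproducts of injective objects are injective \cite[Proposition~V.4.3]{St}.
\end{enumerate}

\section{Injective objects of the heart}

The first lemma is known (compare \cite{CGM} and \cite{CS}); we include its proof.

\begin{lemma}\label{lemma:cogen}
Every injective object of $\Ht$ lies in $\Y$. A module $C\in\Y$ is an injective cogenerator of $\Ht$ if and only if $\Y=\Cogen C={}^\perp C$.
\end{lemma}
\begin{proof}
If $E$ is injective, then $H^1E=\Ext^1_\Ht(R,E)=0$, so $E\in\Y$. Each of the two conditions on $C$ implies $\Y\subseteq{}^\perp C$. Since $\Y$ contains the submodules of free modules, we may therefore assume $\Ext^2_R(-,C)=0$.

Suppose that $\Y=\Cogen C={}^\perp C$. Let $M\in\Ht$, $Y=H^0M$ and $X=H^1M$. Applying $\Hom_\D(-,C)$ to the triangle $Y\to M\to X[-1]\to Y[1]$, we get exact sequences
\begin{gather*}
0\to\Ext^1_R(X,C)\to\Hom_\Ht(M,C)\to\Hom_R(Y,C)\to0,\\
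0\to\Ext^1_\Ht(M,C)\to\Ext^1_R(Y,C)=0.
\end{gather*}
So $C$ is injective. If $\Hom_\Ht(M,C)=0$, then $Y=0$ and $X\in\X\cap{}^\perp C=0$, whence $M=0$.

Conversely, let $C$ be an injective cogenerator. Each $Y\in\Y$ embeds in a power of $C$ in $\Ht$, hence in $\rMod R$ by (H2). Thus $\Y=\Cogen C$. If $N\in{}^\perp C$, then $\Hom_\Ht(tN[-1],C)=\Ext^1_R(tN,C)$ is a quotient of $\Ext^1_R(N,C)=0$. So $tN=0$, and $N\in\Y$.
\end{proof}

The next lemma is the key step. The map $\lambda$ in its proof plays the part of the limit terms of \cite{PoS}.

\begin{lemma}[Gluing]\label{lemma:glue}
Let $E$ be an injective object of $\Ht$ which is pure injective as a module. Let $(A_i)_{i\in I}$ be a directed family of subobjects of $M\in\Ht$, and let $f_i\colon A_i\to E$ be morphisms with $f_i|_{A_j}=f_j$ for $i\geq j$. Then some morphism $M\to E$ extends all the $f_i$.
\end{lemma}
\begin{proof}
Let $\pi_j\colon E^I\to E$ be the projections, and let $e_j$ be the idempotent endomorphism of the module $E^I$ defined by
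\[
\pi_ie_j=\pi_j\quad\text{if }i\geq j,\qquad \pi_ie_j=\pi_i\quad\text{otherwise.}
\]
The eventually constant families form the directed union of the direct summands $e_j(E^I)$, hence a pure submodule of $E^I$. The map sending such a family to its eventual value therefore extends to a homomorphism $\lambda\colon E^I\to E$. By construction, $\lambda e_j=\pi_j$ for all $j$.

Extend each $f_i$ to $g_i\colon M\to E$, and let $g=(g_i)\colon M\to E^I$. For $i\geq j$ the morphisms $g_i$ and $g_j$ agree on $A_j$, so $g$ and $e_jg$ agree on $A_j$. Hence
\[
\lambda g|_{A_j}=\lambda e_jg|_{A_j}=\pi_jg|_{A_j}=f_j .\qedhere
\]
\end{proof}

In the other direction we use a standard adjunction argument. An analogue for triangulated categories appears in the proof of \cite[Theorem~3.6]{AMV}.

\begin{lemma}\label{lemma:pure}
If direct limits are exact in $\Ht$, then every injective object $E$ of $\Ht$ is a pure injective module.
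\end{lemma}
\begin{proof}
By (H1), the functor $T\colon\rMod R\to\Ht$, $N\mapsto N/tN$, is left adjoint to $H^0$, so it preserves direct limits. If $u$ is a pure monomorphism of modules, then $Tu$ is a direct limit of split monomorphisms, and hence a monomorphism in $\Ht$. Therefore $\Hom_R(u,E)\cong\Hom_\Ht(Tu,E)$ is surjective.
\end{proof}

\section{Locally noetherian hearts}

We can now prove \cite[Theorem~3.3]{CMT}. The second step below adapts the classical argument of Bass and Faith on direct sums of injectives (see \cite{F} and \cite[Proposition~V.4.3]{St}), on which \cite{CMT} also draws. The generators in the third step are those of \cite[Lemma~3.4]{CGM}.

\begin{theorem}\label{thm:heart}
For a faithful torsion pair $(\X,\Y)$ in $\rMod R$, the following are equivalent:
\begin{enumerate}
\item $(\X,\Y)$ is cogenerated by a $\Sigma$-pure injective 1-cotilting module;
\item $\Ht(\X,\Y)$ is a locally noetherian Grothendieck category.
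\end{enumerate}
When these conditions hold, $R$ is a noetherian object of $\Ht$.
\end{theorem}
\begin{proof}
$1\Rightarrow2$: let $C$ be such a module. By Lemma~\ref{lemma:cogen} it is an injective cogenerator of $\Ht$.

\emph{Direct limits are exact.} Let $B$ be a subobject and $(A_i)$ a directed family of subobjects of $M\in\Ht$. Suppose that $f\colon M\to C$ vanishes on every $B\cap A_i$. For each $i$ there is a unique morphism $B+A_i\to C$ which equals $f$ on $B$ and vanishes on $A_i$. By Lemma~\ref{lemma:glue}, these glue to a morphism $M\to C$ which equals $f$ on $B$ and vanishes on $\sum A_i$. So $f$ vanishes on $B\cap\sum A_i$. Now \eqref{eq:sep} gives $B\cap\sum A_i\leq\sum(B\cap A_i)$. The opposite inclusion is trivial, and (G1) applies.

\emph{The object $R$ is noetherian.} The module $C^{(\N)}$ is pure injective and pure in $C^\N$. So it is a direct summand of $C^\N$, and hence injective in $\Ht$. Suppose that $K_0<K_1<\cdots$ is a strictly ascending chain of subobjects of $R$ in $\Ht$. By \eqref{eq:sep}, choose $h_n\colon R\to C$ vanishing on $K_n$ but not on $K_{n+1}$. The morphisms
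\[
(h_0,\dots,h_{n-1},0,0,\dots)|_{K_n}\colon K_n\to C^{(\N)}
\]
are compatible, so by Lemma~\ref{lemma:glue} they glue to some $g\colon R\to C^{(\N)}$. This is a homomorphism of modules and $g(1)$ has finite support, so the $n$-th component of $g$ is zero for some $n$. But that component agrees with $h_n$ on $K_{n+1}$, a contradiction.

\emph{The subobjects of the $R^n$ generate $\Ht$.} Embed $M\in\Ht$ in a power $C^I$, and choose a surjection of modules $R^{(J)}\to C^I$. Its kernel lies in $\Y$, so it is an epimorphism in $\Ht$ by (H2). Hence $M$ is a quotient of its preimage $K\leq R^{(J)}$. By the first step, $K=\sum_F(K\cap R^{(F)})$, where $F$ runs over the finite subsets of $J$. Thus the subobjects of the $R^n$, $n\in\N$, form a set of generators. They are noetherian by the second step.

$2\Rightarrow1$: by (G2), $\Ht$ has an injective cogenerator $C$. By Lemma~\ref{lemma:cogen}, $C$ is a 1-cotilting module cogenerating $(\X,\Y)$. Each $C^{(I)}$ is injective in $\Ht$ by (H3) and (G3), and hence pure injective by Lemma~\ref{lemma:pure}.
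\end{proof}

\section{Finiteness conditions on cotilting torsion pairs}

In \cite{CMT}, the coherence of $R$ and the finite type of the cotilting cotorsion pair are extracted from the proof of the theorem. We deduce them from its statement.

For a class $\mathcal S$ of modules, put $\mathcal S^\perp=\{N\mid\Ext^1_R(\mathcal S,N)=0\}$. The cotorsion pair $(\Y,\Y^\perp)$ is of \emph{finite type} if $\Y^\perp=\mathcal S^\perp$ for a set $\mathcal S$ of modules having resolutions by finitely generated projectives. In this section we use three further results.
\begin{itemize}
\item If $M$ is a noetherian object of a locally noetherian Grothendieck category, then $\Hom(M,-)$ preserves direct limits \cite[\S\S V.3--4]{St}.
\item A 1-cotilting module $C$ is pure injective, and ${}^\perp C$ is closed under direct limits \cite{B}.
\item (Eklof's lemma.) If $Y$ is the union of a continuous well-ordered chain of submodules, starting at $0$ and with successive factors in ${}^\perp N$, then $Y\in{}^\perp N$ \cite[Lemma~3.1.2]{GT}.
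\end{itemize}

\begin{corollary}\label{cor:finite}
Let $C$ be a 1-cotilting module cogenerating $(\X,\Y)$. The following are equivalent:
\begin{enumerate}
\item $C$ is $\Sigma$-pure injective;
\item a module $Y\in\Y$ is finitely presented whenever $Y/F\in\X$ for some finitely generated submodule $F$;
\item $(\Y,\Y^\perp)$ is of finite type.
\end{enumerate}
When these conditions hold, $R$ is right coherent.
\end{corollary}
\begin{proof}
$1\Rightarrow2$: by Theorem~\ref{thm:heart}, $\Ht$ is locally noetherian and $R$ is noetherian in $\Ht$. A module in $\Y$ is the direct limit of its finitely generated submodules, and applying the functor $T$ of Lemma~\ref{lemma:pure} shows that the same is true in $\Ht$. If the module is noetherian in $\Ht$, its identity factors through one of these submodules, so it is finitely generated.

Now let $Y/F\in\X$, and choose $R^n\to Y$ with image $F$. Since $\Hom_R(Y/F,C)=0$, this map is an epimorphism in $\Ht$ by \eqref{eq:sep}. So $Y$ is noetherian in $\Ht$, and hence finitely generated. By (H2), the kernel of a surjection $R^m\to Y$ is a subobject of $R^m$ in $\Ht$, so it is finitely generated too.

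$2\Rightarrow3$: let $\mathcal S$ be a set of representatives of the finitely generated modules in $\Y$. Each of them has a finitely generated syzygy, which again lies in $\Y$. So each has a resolution by finitely generated free modules. Given $0\neq y\in Y\in\Y$, define $Y'\leq Y$ by $Y'/yR=t(Y/yR)$. Then $Y'$ is nonzero and finitely generated, and $Y/Y'\in\Y$. Repeat this with $Y/Y'$ and continue transfinitely. At limit ordinals the quotient remains in $\Y$, which is closed under direct limits. This exhausts $Y$ by a continuous chain with factors in $\mathcal S$, and Eklof's lemma gives $\mathcal S^\perp=\Y^\perp$.

$3\Rightarrow1$: the class $\Y^\perp$ is closed under direct sums, so it contains $C^{(I)}$. By Lemma~\ref{lemma:cogen} and (H2), there is an exact sequence $0\to C^{(I)}\to C^J\to Y\to0$ with $Y\in\Y$. It splits, so $C^{(I)}$ is a direct summand of the pure injective module $C^J$.

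Finally, finitely generated right ideals lie in $\Y$, so they are finitely presented by condition~2.
\end{proof}

\begin{remark}
Over a right noetherian ring, condition~2 is the condition of Reiten and Ringel \cite{RR}. Thus Corollary~\ref{cor:finite} contains Corollaries~2.4 and~3.4 and Theorem~4.3 of \cite{CMT}. The filtration used for $2\Rightarrow3$ is the one in the proof of \cite[Proposition~4.4]{CMT}.
\end{remark}

\end{document}
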